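# A sublinear blow-up bound for matrix semi-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen and Makam proved that if a tuple $X$ of $n\times n$ matrices lies outside the null cone of the left-right action, then $\sum X_i\otimes T_i$ is invertible for some matrices $T_i$ of size $n-1$. We prove that size $O(n^{4/5})$ suffices in characteristic zero. Hence the null cone is defined in degree $O(n^{9/5})$, and the ring of matrix semi-invariants is generated in degree $O(n^{29/5})$. In arbitrary characteristic we show that size $\lceil n/2\rceil$ suffices.

## 1. Introduction

Let $K$ be an infinite field, and let $R(n,m)$ be the ring of invariants of $\mathrm{SL}_n\times\mathrm{SL}_n$ acting on $m$-tuples $X=(X_1,\dots,X_m)$ of $n\times n$ matrices. For a tuple $T$ of $k\times k$ matrices, the matrix
$$X(T)=\sum_i X_i\otimes T_i$$
is a *blow-up of $X$ of size $k$*. The polynomials $\det X(T)$ span $R(n,m)$. Following [DM], we consider three numbers:

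- $\delta(n)$, the least $k$ such that every tuple outside the null cone has an invertible blow-up of size at most $k$;
- $\gamma(n)=n\delta(n)$, the degree needed to define the null cone;
- $\beta(n,m)$, the degree needed to generate $R(n,m)$.

**Previous results.** Using the regularity lemma of Ivanyos, Qiao and Subrahmanyam [IQS], Derksen and Makam [DM] showed that every size $k\ge n-1$ works for $n\ge2$. They obtained
$$\lfloor\sqrt{n+1}\rfloor\le\delta(n)\le n-1,$$
and, in characteristic zero, $\beta(n,m)\le\min(mn^4,n^6)$. The bound $mn^4$ holds in every characteristic [DM2], and $\beta(n,m)\ge n^2$ for $m\ge n^2$ in characteristic zero [Ma]. Effective bounds for general quivers are studied in [B+]. Iwamasa [Iw] recently showed that size $s$ suffices when all but one of the $X_i$ have rank at most $s$; for unrestricted tuples his result gives $n-1$ again. To my knowledge, $n-1$ has remained the best general bound.

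**New results.**

**Theorem A.** *Let $\operatorname{char}K=0$, and let $X$ lie outside the null cone. For every prime $p\ge\frac52n^{4/5}$, the tuple $X$ has invertible blow-ups of sizes $2p$ and $3p$. Moreover, there is an absolute constant $C$ such that $X$ has an invertible blow-up of every size $k\ge Cn^{4/5}$.*

**Theorem B.** *Over any infinite field, a tuple outside the null cone has an invertible blow-up of every size $k\ge n/2$.*

**Corollary C.** *In characteristic zero,*
$$\delta(n)\le 10\,n^{4/5},\qquad \gamma(n)\le10\,n^{9/5},\qquad \beta(n,m)\le 10\min(m,n^2)\,n^{19/5}\le 10\,n^{29/5}.$$

Theorem B is the better bound for small $n$. I do not know whether Theorem A holds in positive characteristic, and the gap between the exponents $1/2$ and $4/5$ remains open.

**Outline.** We perturb a direct sum of two or three independent generic $p\times p$ tuples. After a suitable degeneration of $X$, it is enough to treat the first-order term of the perturbation (§5). The variable part of this term has only $O(n^2/p^2)$ block rows and block columns (§4). We show that the first-order term has no shrunk subspace (§6), and then that a single substitution makes it invertible (§7).

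Several ingredients are borrowed. Division algebras are used as in [IQS]. Differentiating a generic kernel goes back to Flanders [Fl], and §4 follows the pattern of the Grauert–Mülich argument. The lattice modifications in §§5 and 7 follow Langton [La], and §7 is modelled on the going-down theorem of Reichstein–Youssin and Kollár–Szabó [RY]. We also use the uncertainty principle of Tao [Ta], in the two-dimensional form due to Meshulam [Me].

## 2. Preliminaries and the proof of Theorem B

Given a family of linear maps $V\to W$, a *subpair* is a pair of subspaces $A\subset V$, $B\subset W$ such that every map in the family sends $A$ into $B$. Its *surplus* is $\dim A-\dim B$. When $\dim V=\dim W$, we call the family *full* if no subpair has positive surplus.

We use the following standard fact [FR, IQS]: over an infinite field, a square tuple is full if and only if it has an invertible blow-up, if and only if it lies outside the null cone. In particular, fullness is unaffected by field extension. So is the existence of an invertible blow-up of a given size.

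Write $X(U)=\sum_iX_iU$. The *support* of $H\subset V\otimes E$ is the smallest subspace $U\subset V$ with $H\subset U\otimes E$. As $S$ ranges over $\operatorname{Hom}(E,E')^m$, the spaces $X(S)H$ span $X(\operatorname{supp}H)\otimes E'$.

**Lemma 2.1.** *There is a unique smallest subpair $(A,B)$ of maximal surplus. Every pair of linear maps $A\to V/A$, $B\to W/B$ that commutes with the family is zero.*

*Proof.* Surplus is modular with respect to sums and intersections, so the maximizers are closed under intersection. The image of such a pair of maps has surplus at most $0$, by maximality. Its kernel is therefore a maximizer contained in $(A,B)$, and so equals $(A,B)$. ∎

Let $D$ be a division algebra of dimension $k^2$ over its center $Z$. Recall that $D\otimes_ZD^{\rm op}=\operatorname{End}_Z(D)$. An operator $\theta(S)=\sum_{l=1}^{\ell}a_lSb_l$ on $D$ is said to have *length at most $\ell$*. Its rank is taken over $Z$. The next lemma and its proof are from [Iw, §2.3].

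**Lemma 2.2.** *If $\theta\ne0$ has length at most $\ell$, then $\ell\cdot\operatorname{rank}\theta\ge k^2$.*

*Proof.* We may assume that the $b_l$ are $Z$-independent and that $a_1\neq0$. The vectors $(cb_1,\dots,cb_\ell)$, $c\in D$, then span $D^\ell$ as a right $D$-space. So there are $c_j,e_j\in D$, $1\le j\le \ell$, such that $\sum_jc_jb_le_j$ is $1$ for $l=1$ and $0$ otherwise. The operator $\sum_j\theta(Sc_j)e_j=a_1S$ has rank $k^2$. ∎

**Proof of Theorem B.** We may assume $m\ge2$. Let $T$ be a tuple of generic $k\times k$ matrices, and let $D$ be the universal division algebra they generate. It has dimension $k^2$ over its center $Z$ [Ro, §3.2]. For $S\in D$ and an index $i$, there is a derivation $\partial$ of $D$ with $\partial T_i=S$ and $\partial T_{i'}=0$ for $i'\ne i$. It preserves $Z$ and depends $Z$-linearly on $S$.

Suppose that $L=X(T)\in\operatorname{Mat}_n(D)$ is singular. Let $U\subset Z^n$ be the smallest $Z$-subspace with $\ker L\subset U\otimes_ZD$. Define $U'$ in the same way for the left kernel. For $v\in\ker L$ we have
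$$L\,\partial v=-X_iSv.\tag{2.1}$$
Thus $wX_iSv=0$ for all $S$ whenever $wL=0$. It follows that $U'X(U)=0$.

Suppose $\dim U<k$. Choose $L^-$ with $LL^-L=L$. For $z\in U^\perp$, differentiating $zv=0$ and using (2.1) gives
$$(\partial z)v=-z\,\partial v=zL^-X_iSv .$$
Expand $v$ in a basis of $U$. As an operator in $S$, the left side has rank at most $\dim U$, and the right side has length at most $\dim U$. By Lemma 2.2 both vanish, so $\partial v\in U\otimes D$. Now (2.1) gives $X(U)\otimes D\subset L(U\otimes D)$. Hence $\dim X(U)<\dim U$, contradicting fullness.

Therefore $\dim U\ge k$, and symmetrically $\dim U'\ge k$. So
$$n\ge\dim X(U)+\dim U'\ge2k .$$
This proves the theorem for $n<2k$. If $n=2k$, then $\dim X(U)=\dim U=k$. Over $Z$, the tuple $X$ is then block triangular with two full diagonal blocks of size $k$. The case already proved applies to these blocks, and gives a contradiction. ∎

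## 3. Generic matrices and uncertainty principles

From now on $K$ is algebraically closed of characteristic zero, and $p$ is an odd prime.

### 3.1. Setup

Let $E=K^p$, and let $\zeta$ be a primitive $p$-th root of unity. The Heisenberg group $\mathsf H\subset\mathrm{GL}(E)$ is generated by $\mathsf a=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$ and the cyclic shift $\mathsf b$. The matrices $\sigma_g=\mathsf a^{g_1}\mathsf b^{g_2}$, $g\in\mathbb F_p^2$, form a basis of $\operatorname{End}E$. They satisfy $\sigma_g\sigma_h=\zeta^{\langle g,h\rangle}\sigma_h\sigma_g$ for a symplectic form $\langle\ ,\ \rangle$.

Take $r$ copies $E_1,\dots,E_r$ of $E$, with independent generic tuples
$$T^x_i=\sum_gt_{x,i,g}\,\sigma_g\qquad(1\le x\le r,\ 1\le i\le m).$$
Put $\Omega=K(t)$ and $\mathsf G=\mathsf H^r$. Let $\mathsf G$ act on the variables $t$ by characters, in such a way that every $T_i^x$ is invariant under the combination of this action with conjugation. Put $F=\Omega^{\mathsf G}$. The Galois group of $\Omega/F$ is $\mathsf G$ modulo its center. Vector spaces are tacitly extended to $\Omega$. When $r=1$ we omit the index $x$.

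Let $D_x$ be the algebra of invariants in $\operatorname{End}_\Omega(E_x)$. It has the $F$-basis $\{t_{x,1,g}\sigma_g\}_g$, and $D_x\otimes_F\Omega=\operatorname{End}_\Omega(E_x)$.

Order Laurent monomials lexicographically. In an element $\sum f_g\sigma_g$ of $D_x$, the nonzero $f_g$ transform by distinct characters, so their leading monomials are distinct. Thus every nonzero element of $D_x$ has a single leading term $c\,t^\nu\sigma_g$, with $g$ determined by $\nu$. Leading terms multiply, so $D_x$ is a division algebra with center $F$. For $x\ne y$, every nonzero element of $D_x\otimes_FD_y$ likewise has a single leading term $c\,t^\nu\sigma_g\otimes\sigma_h$.

A representation of $\mathsf G$, linear or semilinear, has *type $x$* if the center of $\mathsf G$ acts on it as on $E_x$. We need three facts about finite-dimensional semilinear representations $A$ over $\Omega$.

**(G1)** If the center acts trivially, then $A$ has an invariant basis. This is Galois descent.

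**(G2)** If $A$ has type $x$, then $A$ is a direct sum of copies of $E_x$. This follows from (G1) applied to $\operatorname{Hom}(E_x,A)$, since $D_x$ is a division algebra.

Equivariant maps between representations of type $x$ are therefore matrices over $D_x$. In particular, every such map $L$ has an equivariant $L^-$ with $LL^-L=L$. We call equivariant maps $E_x\to A$ the *columns* of $A$, and equivariant maps $A\to E_x$ its *rows*. The images of the columns span $A$, and the rows separate its points.

**(G3)** If $\dim A=1$, then the center acts trivially. Indeed, let $\mathsf a,\mathsf b$ in one factor act on a generator by $f,f'\in\Omega^*$. Since $\mathsf a^p=\mathsf b^p=1$, both $f$ and $f'$ have leading monomial $1$. So $\mathsf a(f')f$ and $\mathsf b(f)f'$ have the same leading coefficient, and the central commutator acts as $1$.

For $S\in\operatorname{End}_\Omega(E_1)$, let $\partial_{i,S}$ be the $K$-derivation of $\Omega$ that sends $T^1_i$ to $S$ and kills all the other generic matrices. It is $\Omega$-linear in $S$, and it commutes with $\mathsf G$ when $S\in D_1$. Derivations act coordinatewise on spaces defined over $K$. If $U$ is an $\Omega$-subspace of such a space $V$, then $\partial_{i,S}$ induces an $\Omega$-linear map
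$$\psi^U_{i,S}:U\to V/U .$$
We use the same symbol for $\psi^U_{i,S}\otimes1$. By reduced echelon form, all these maps vanish exactly when $U$ is defined over the subfield generated by the variables other than those of $T^1$.

### 3.2. Two uncertainty principles

Tao [Ta] proved that a nonzero function on $\mathbb F_p$ with support of size $a$ has a Fourier transform with support of size at least $p+1-a$. This is a statement about the minors of $(\zeta^{ij})$, so it holds over $K$. For a nonzero $c:\mathbb F_p^2\to K$, put $\hat c(k)=\sum_gc(g)\zeta^{\langle g,k\rangle}$. Then:

$$\text{if one of }|\operatorname{supp}c|,\ |\operatorname{supp}\hat c|\text{ is at most }p/2,\text{ the other exceeds }p^2/2.\tag{3.1}$$

This is a case of [Me]. To see it, suppose that $\operatorname{supp}c$ has size $s\le p/2$ and meets $a$ vertical lines. One of these contains $b\le s/a$ points of the support. Applying Tao's theorem in each variable gives
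$$|\operatorname{supp}\hat c|\ge(p+1-a)(p+1-b)\ge p(p+1-s)>p^2/2 .$$
The other case follows by Fourier inversion.

Let $M$ be either $D_1$ or a finite ordered direct sum of spaces $D_1\otimes_FD_y$ with $y\neq1$. The leading term of a nonzero element of $M$ is the leading term of its first nonzero coordinate. Its *class* is $g$ if $M=D_1$. Otherwise its class is $(\iota,g,h)$, where $\iota$ is the position of that coordinate. For an $F$-subspace $A\subset M$, let $\operatorname{cl}A$ be the set of classes of its nonzero elements. We claim that
$$|\operatorname{cl}A|=\dim_FA.\tag{3.2}$$

Filtering by position reduces this to a single coordinate. Elements of distinct classes are independent. Conversely, express a basis of $A$ as a matrix over $\Omega$ in the basis $\sigma_g$ or $\sigma_g\otimes\sigma_h$. Choose a maximal minor with largest leading monomial. By Cramer's rule, all nonzero entries of the corresponding echelon basis of $A\otimes\Omega$ have leading monomial at most $1$. Each echelon vector is a $\mathsf G$-eigenvector. A monomial multiple of it therefore lies in $A$ and has the class of its pivot. This proves (3.2).

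Now consider a nonzero map
$$\theta:D_1\to M,\qquad\theta(S)=\sum_{l=1}^{\ell}a_lS\omega_l\qquad(a_l\in D_1,\ \omega_l\in M).\tag{3.3}$$
Using (3.2), and replacing the $\omega_l$ by $F$-linear combinations, we may assume that the $a_l$ have distinct classes $g_l$ and that all $\omega_l\ne0$. Among the products $a_l\omega_l$, select those whose leading terms have the earliest position and, subject to that, the largest monomial. Their leading terms are $c(g_l)\tau$ for one term $\tau$ and nonzero scalars $c(g_l)$. Extend $c$ by zero. For $S=t_{1,1,k}\sigma_k$, the selected summands contribute $\hat c(k)S\tau$ to $\theta(S)$, and all other contributions are smaller. Hence:

$$1\le|\operatorname{supp}c|\le\ell,\qquad\text{and}\qquad\theta(S)\text{ has leading term }\hat c(k)S\tau\ \text{ whenever }\hat c(k)\ne0.\tag{3.4}$$

Distinct $k$ give distinct classes. Together with (3.1), this proves the first principle.

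**Lemma 3.1.** *Let $\theta$ be an operator on $D_1$. If one of its length and its rank is at most $p/2$, and the other is at most $p^2/2$, then $\theta=0$.*

The second principle uses the independence of the generic tuples.

**Lemma 3.2.** *Let $M=\bigoplus_jM_j$, where $M_j=(D_1\otimes_FD_{y(j)})^m$ and $y(j)\ne1$. Let $\rho$ be a nonnegative integer with $2\rho^2\le p/2$. Let $\mathcal L\subset M$ be a left $D_1$-subspace of dimension at most $\rho$. Let $\mathcal R=\bigoplus\mathcal R_j$, where $\mathcal R_j\subset M_j$ is a right $D_{y(j)}$-subspace of dimension at most $\rho$. Then:*

1. *$\dim_F(\mathcal L\cap\mathcal R)\le\rho^2$.*
2. *If a map (3.3) with $\ell\le p^2/2$ takes values in $\mathcal L+\mathcal R$, then it takes values in $\mathcal L$.*

*Proof.* By (3.2), $\operatorname{cl}\mathcal L$ is a union of at most $\rho$ sets $(\iota,*,h)$. In each position $\iota$, the set $\operatorname{cl}\mathcal R$ is a union of at most $\rho$ sets $(\iota,g,*)$. So $|\operatorname{cl}\mathcal L\cap\operatorname{cl}\mathcal R|\le\rho^2$, which proves (1). It also shows that $\mathcal L+\mathcal R$ has at most $\rho^2$ classes outside $\operatorname{cl}\mathcal L\cup\operatorname{cl}\mathcal R$.

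The elements $1\otimes t_{y,1,h}\sigma_h$, placed in position $\iota$, form a left $D_1$-basis of $M$ indexed by the pairs $(\iota,h)$. Those with $(\iota,*,h)$ disjoint from $\operatorname{cl}\mathcal L$ span a complement $\mathcal L'$ of $\mathcal L$. Project each $\omega_l$ to $\mathcal L'$ along $\mathcal L$. The resulting map $\theta'$ still takes values in $\mathcal L+\mathcal R$.

Suppose $\theta'\neq0$. The classes produced by (3.4) share one pair $(\iota,h)$, and this pair does not occur in $\mathcal L$. At most $\rho$ of them lie in $\operatorname{cl}\mathcal R$. So $|\operatorname{supp}\hat c|\le\rho+\rho^2\le p/2$, while $|\operatorname{supp}c|\le p^2/2$. This contradicts (3.1). ∎

## 4. Most of a generic kernel comes from a constant subspace

In this section $r=1$ and $V=W=K^n$.

**Proposition 4.1.** *Let $Y\in\operatorname{Hom}_K(V,W)^m$ be arbitrary. Put $L=Y(T)$ and $H=\ker L$. There is a subspace $V_0\subset V$, defined over $K$, such that*
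$$L(V_0\otimes E)=Y(V_0)\otimes E\qquad\text{and}\qquad\dim\frac{H}{H\cap(V_0\otimes E)}\le\frac{4n^2}{p}.$$

*Proof.* Define $\mathsf G$-stable $\Omega$-subspaces by $U_0=V$ and
$$U_{j+1}=\{u\in U_j:\ \partial_{i,S}u\in U_j\ \text{ and }\ Y_iu\otimes E\subset L(U_j\otimes E)\ \text{ for all }i,S\}.$$
The chain stabilizes. Its last term $V_0$ is defined over $K$ and satisfies the first assertion. For the indices $j$ before stabilization, put
$$Q_j=U_j/U_{j+1},\qquad n_j=\dim Q_j,\qquad H_j=H\cap(U_j\otimes E),$$
and let $\bar H_j\cong H_j/H_{j+1}$ be the image of $H_j$ in $Q_j\otimes E$. Define the density
$$R_j=\max_{0\ne Q\subset Q_j}\frac{\dim(\bar H_j\cap(Q\otimes E))}{\dim Q}.$$
We will prove that
$$R_0=0,\qquad R_j\le R_{j-1}+2(n_j+n_{j-1})/p.\tag{4.1}$$
This gives $R_j\le4n/p$ for all $j$. Hence $\sum\dim\bar H_j\le\sum R_jn_j\le4n^2/p$, as required.

*Step 1: differentiation.* For $v\in H_j$ we have
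$$L\,\partial_{i,S}v=-(Y_i\otimes S)v.\tag{4.2}$$
If $\partial_{i,S}v\in U_j\otimes E$ for all $i,S$, then (4.2) shows that $\operatorname{supp}v\subset U_{j+1}$. For $j=0$ this gives $R_0=0$.

Now let $j\ge1$. The maps $\psi^{U_j}_{i,S}$ induce maps $\psi_{i,S}:Q_j\to Q_{j-1}$. We have just shown that these are *jointly injective on $\bar H_j$*.

The map $L$ induces an injection
$$(Q_{j-1}\otimes E)/\bar H_{j-1}\longrightarrow(W\otimes E)/L(U_j\otimes E).$$
By the definition of $U_j$, its image contains the image of $Y_iU_j\otimes E$. By the definition of $U_{j+1}$, the image of $Y_iU_{j+1}\otimes E$ is zero. So $-L^{-1}(Y_i\otimes1)$ defines an equivariant map
$$G_i:Q_j\otimes E\to(Q_{j-1}\otimes E)/\bar H_{j-1},$$
and (4.2) becomes
$$\psi_{i,S}\bar v\equiv G_i(1\otimes S)\bar v\pmod{\bar H_{j-1}}\qquad(\bar v\in\bar H_j).\tag{4.3}$$

The subspaces attaining $R_j$ are closed under sums, by supermodularity. Let $Q$ be the largest one; it is $\mathsf G$-stable. Put $q=\dim Q$ and $H'=\bar H_j\cap(Q\otimes E)$, so that $\dim H'=R_jq$.

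We also note that for every $a$ and every subspace $Q'\subset Q_{j-1}^{\oplus a}$,
$$\dim\bigl(\bar H_{j-1}^{\oplus a}\cap(Q'\otimes E)\bigr)\le R_{j-1}\dim Q'.\tag{4.4}$$
This follows by induction on $a$, projecting to one summand.

*Step 2: if $n_j,n_{j-1}\le p/2$, then $R_j\le R_{j-1}$.* Choose invariant bases of $Q_j$ and $Q_{j-1}$. Let $(v_l)$ be a column of $\bar H_j$, and let $\pi=(\pi_k)$ be a row of $Q_{j-1}\otimes E$ that kills $\bar H_{j-1}$. For $S\in D$, the matrix of $\psi_{i,S}$ has entries in $F$, and (4.3) gives
$$\sum_{k,l}(\psi_{i,S})_{kl}\,\pi_kv_l=\sum_l(\pi G_i)_l\,S\,v_l .$$
This operator has rank at most $n_jn_{j-1}\le p^2/4$ and length at most $n_j\le p/2$. It vanishes by Lemma 3.1. Thus every $\psi_{i,S}$ maps $\bar H_j$ into $\bar H_{j-1}$. Joint injectivity and (4.4) give $R_jq\le R_{j-1}q$.

*Step 3: in all cases, $R_j\le R_{j-1}+\max(1,n_j/p)$.* For $\xi\in E^*$ define
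$$\psi_\xi=(\psi_{i,\eta\otimes\xi})_{i,\eta}:Q\to Q_{j-1}^{\oplus mp},$$
where $\eta$ runs over a basis of $E$. Take $\xi$ general, and let $e$ be the rank of $\psi_\xi$. The subspace
$$H''=\{\bar v\in H':(1\otimes\xi)\bar v=0\}$$
has codimension at most $q$ in $H'$. By (4.3), $\psi_\xi$ maps $H''$ into $\bar H_{j-1}^{\oplus mp}$. So (4.4) gives
$$\dim\psi_\xi H'\le R_{j-1}e+q.\tag{4.5}$$

Suppose $e\ge p$. The kernel of $\psi_\xi$ on $H'$ has dimension at most $R_j(q-e)$, so $\dim\psi_\xi H'\ge R_je$. Then (4.5) gives $R_j\le R_{j-1}+q/p$.

Suppose $e<p$. The Plücker vector of the row space of $\psi_\xi$, with common factors removed, is a homogeneous polynomial in $\xi$ of some degree $e'\le e$. It is unique up to $\Omega^*$. Since the construction is equivariant, it spans a $\mathsf G$-stable line in $\bigwedge^eQ^*\otimes\operatorname{Sym}^{e'}E$. The central element $\zeta$ acts on this line by $\zeta^{e'}$. By (G3), $p$ divides $e'$, so $e'=0$.

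In this case the kernel of $\psi_\xi$ is the same for all general $\xi$. It is therefore the common kernel of all the $\psi_{i,S}$ on $Q$. So $\psi_\xi$ is injective on $H'$, and (4.5) gives $R_j\le R_{j-1}+1$.

Steps 2 and 3 together prove (4.1). ∎

## 5. Reduction to a first-order problem

Fix a full tuple $X\in\operatorname{Hom}(V,W)^m$ and a prime $p\ge\frac52n^{4/5}$. Put $\rho=\lfloor4n^2/p^2\rfloor$. Since $(5/2)^5>96$, we have
$$6\rho^2<p,\qquad 2n\le p^2/2.\tag{5.1}$$

A *model* of $X$ is a tuple $\mathcal X=(gX_ih)_i$ with entries in $K[\varepsilon]$, where $g,h\in\mathrm{GL}_n(K[\varepsilon^{\pm1}])$. Write
$$\mathcal X=Y+\varepsilon N+O(\varepsilon^2),\qquad\operatorname{ind}\mathcal X=\operatorname{ord}_\varepsilon\det(gh).$$
The index is nonnegative, as one sees by taking the determinant of an invertible blow-up. We may therefore **choose a model that maximizes**
$$\dim\ker Y(T)-p\operatorname{ind}\mathcal X,\tag{5.2}$$
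where $T$ is a generic $p\times p$ tuple.

Put $\mathcal K=\ker Y(T)$ and $\mathcal C=\operatorname{coker}Y(T)$. Let $\lambda:\mathcal K\to\mathcal C$ be induced by $N(T)$. For $P\subset W$, let $\bar P$ be the image of $P\otimes E$ in $\mathcal C$.

**Lemma 5.1.** *Let $U\subset V$ be defined over $K$. Suppose that $A\subset\mathcal K\cap(U\otimes E)$ and $B\subset\mathcal C$ are subspaces with $\lambda A+\overline{Y(U)}\subset B$. Then $\dim A\le\dim B$.*

*Proof.* Put $P=Y(U)$, and choose $K$-bases adapted to $U$ and $P$. Multiply the columns of $\mathcal X$ belonging to $U$ by $\varepsilon^{-1}$, and the rows belonging to $P$ by $\varepsilon$. This gives a new model, whose index is larger by $\dim P-\dim U$. The constant term changes as follows:
$$\begin{pmatrix}Y'&*\\0&Y''\end{pmatrix}\ \longmapsto\ \begin{pmatrix}Y'&0\\N'&Y''\end{pmatrix},$$
where $N'$ is the lower left block of $N$.

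We have $\operatorname{coker}Y''(T)=\mathcal C/\bar P$. So the new kernel has dimension $\dim\ker Y''(T)+\dim A'$, where
$$A'=\mathcal K\cap(U\otimes E)\cap\lambda^{-1}\bar P .$$
Also,
$$\dim\ker Y''(T)=\dim\mathcal K-\dim\bar P+p(\dim P-\dim U).$$
Thus (5.2) changes by $\dim A'-\dim\bar P$, and this must be at most $0$. Finally, $\dim A'\ge\dim A-\dim(B/\bar P)$. ∎

Now let $r\in\{2,3\}$. Write $\mathcal K_x,\mathcal C_x,\lambda_x$ for the objects above at the tuple $T^x$. Let $\mathbf S$ range over $m$-tuples of endomorphisms of $\bigoplus E_x$ with zero diagonal blocks. Let
$$\mu(\mathbf S):\bigoplus\mathcal K_x\to\bigoplus\mathcal C_x$$
be induced by $Y(\mathbf S)$. We obtain a $\mathsf G$-equivariant linear family of square matrices
$$\mathcal P(s,\mathbf S)=s\bigoplus_x\lambda_x+\mu(\mathbf S).$$

**Lemma 5.2.** *If $\det\mathcal P\not\equiv0$, then $X$ has an invertible blow-up of size $rp$.*

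*Proof.* By homogeneity, some $\mathcal P(1,\mathbf S)$ is invertible. With $\mathbf T=\bigoplus T^x$ we have
$$\mathcal X(\mathbf T+\varepsilon\mathbf S)=Y(\mathbf T)+\varepsilon\bigl(N(\mathbf T)+Y(\mathbf S)\bigr)+O(\varepsilon^2).$$
The coefficient of $\varepsilon$ induces an isomorphism from the kernel of the constant term to its cokernel. So the determinant is nonzero. Hence $X(\mathbf T+\varepsilon\mathbf S)$ is invertible over $\Omega(\varepsilon)$. ∎

The subspace $V_0$ of Proposition 4.1 is defined over $K$, so it serves for every $T^x$. Hence all the maps $\mu(\mathbf S)$ kill $\mathcal K_x\cap(V_0\otimes E_x)$. We apply the proposition to the transpose of $Y$ as well, and note that the dimensions involved are multiples of $p$ by (G2). This gives the following property.

> **(Small)** For each $x$, the common kernel of the maps $\mu(\mathbf S)$ has codimension at most $\rho p$ in $\mathcal K_x$. The components of their images in $\mathcal C_x$ span a space of dimension at most $\rho p$.

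## 6. The first-order family is full

Lemma 5.1 excludes subpairs of positive surplus in which each component depends only on its own generic tuple. We now show that the canonical subpair must be of this kind.

**Proposition 6.1.** *The family $\mathcal P$ is full over $\Omega$.*

*Proof.* Suppose not, and let $(A,B)$ be the subpair of Lemma 2.1. By uniqueness, it is stable under $\mathsf G$ and under permutations of the $r$ tuples. The action of the center gives $A=\bigoplus A_x$ and $B=\bigoplus B_x$. By symmetry, $\dim A_x>\dim B_x$ for each $x$.

Define the $\mathsf G$-stable subspaces
$$P=\sum_{y\ne1}Y(\operatorname{supp}A_y)\subset W,$$
$$U=\{u\in V:\ Y_iu\otimes E_y\text{ maps into }B_y\text{ for all }i\text{ and all }y\ne1\}.$$
Put $L=Y(T^1)$ and $\mathcal K_U=\mathcal K_1\cap(U\otimes E_1)$, and let $\bar P$ be the image of $P\otimes E_1$ in $\mathcal C_1$. Then $A_1\subset\mathcal K_U$ and $\bar P\subset B_1$. Replacing $(A_1,B_1)$ by $(A_1\cap\lambda_1^{-1}\bar P,\ \bar P)$ gives a subpair with no smaller surplus. By minimality, $B_1=\bar P$.

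Fix an index $i$. For $S\in D_1$, abbreviate $\partial=\partial_{i,S}$, $\psi^P_S=\psi^P_{i,S}$ and $\psi^U_S=\psi^U_{i,S}$.

**Step 1.** *Let $w$ be a row of $W\otimes E_1$ with $wL=0$ and $w(P\otimes E_1)=0$. Then the map $S\mapsto w\psi^P_S$ has $F$-rank at most $\rho^2$. Moreover, each $w\psi_S^P$ vanishes on $(P\otimes E_1)\cap\operatorname{im}L$.*

Choose finitely many columns $a_j$ of the spaces $A_{y(j)}$, $y(j)\neq1$, which together span all these spaces. Regard a row $w'$ of $W\otimes E_1$ as a row vector over $D_1$, and $a_j$ as a column vector over $D_{y(j)}$. Put
$$\Psi(w')=(w'Y_{i'}a_j)_{i',j}\ \in\ \bigoplus_j(D_1\otimes_FD_{y(j)})^m .$$
The map $\Psi$ is left $D_1$-linear. It depends only on the restriction of $w'$ to $P\otimes E_1$, and it determines this restriction. Put
$$\mathcal L=\{\Psi(w'):w'L=0\},\qquad\mathcal R_j=\{(wY_{i'}a)_{i'}:\ a\text{ a column of }\mathcal K_{y(j)}\}.$$
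By (Small), these spaces have dimension at most $\rho$ over $D_1$ and $D_{y(j)}$ respectively.

Differentiating $wL=0$ gives $\partial w=w'-w(Y_i\otimes S)L^-$ for some $w'$ with $w'L=0$. Differentiating $\Psi(w)=0$ therefore gives
$$\Psi\bigl(w(Y_i\otimes S)L^-\bigr)=\Psi(w')+(wY_{i'}\,\partial a_j)_{i',j}.$$
Since $\partial$ kills $T^{y(j)}$, each $\partial a_j$ is a column of $\mathcal K_{y(j)}$. So the right side lies in $\mathcal L+\mathcal R$. The left side has the form (3.3) with $\ell\le n$. By Lemma 3.2 it lies in $\mathcal L$. Hence
$$\Psi(w\psi^P_S)=(wY_{i'}\,\partial a_j)_{i',j}\in\mathcal L\cap\mathcal R .$$
This space has $F$-dimension at most $\rho^2$, which proves the first claim. Membership in $\mathcal L$ means that $w\psi^P_S$ is the restriction of a row that kills $\operatorname{im}L$, which proves the second.

It follows that $\psi^P_S$ induces a well-defined map
$$\phi:B_1\to\mathcal C_1/B_1 .$$

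**Step 1′.** *Let $v$ be a column of $\mathcal K_U$. Then the map $S\mapsto\psi^U_Sv$ has $F$-rank at most $\rho^2$. For each $S$, there is a column $\tilde v$ of $\mathcal K_1$ whose class modulo $U\otimes E_1$ is $\psi^U_Sv$.*

Step 1 used only that the $A_y$ are $\mathsf G$-stable subspaces of the kernels. Apply it to the transposed tuples and the subspaces $B_y^\perp\subset\mathcal C_y^*$. The role of $P$ is then played by $U^\perp$, and $\psi^{U^\perp}_S$ is minus the transpose of $\psi^U_S$. This gives both claims.

**Step 2.** *If $v$ is a column of $A_1$, then $\tilde v$ can be chosen so that $\lambda_1\tilde v\equiv\phi\lambda_1v\pmod{B_1}$.*

Since $\lambda_1A_1\subset\bar P$, we can write $N(T^1)v=b+Lv'$, with columns $b$ of $P\otimes E_1$ and $v'$ of $V\otimes E_1$. Let $w$ be any row of $\mathcal C_1$ that kills $B_1+\lambda_1\mathcal K_U$. The row $wN(T^1)$ kills $\mathcal K_U$. So $wN(T^1)=\omega+w'L$ for some rows $\omega,w'$ with $\omega(U\otimes E_1)=0$.

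Differentiate the equation for $v$ and apply $w$. Using $L\,\partial v=-(Y_i\otimes S)v$, we get
$$w\psi^P_Sb-\omega\psi^U_Sv=(wN_i-w'Y_i)\,S\,v-wY_i\,S\,v'.$$
As an operator on $D_1$, the left side has rank at most $2\rho^2\le p/2$, by Steps 1 and 1′. The right side has length at most $2n\le p^2/2$. By Lemma 3.1 both vanish. Thus
$$w\lambda_1\tilde v=\omega\tilde v=\omega\psi^U_Sv=w\psi_S^Pb=w\phi\lambda_1v .$$
Since $w$ was arbitrary, $\lambda_1\tilde v$ and $\phi\lambda_1v$ agree modulo $B_1+\lambda_1\mathcal K_U$. Adding a suitable column of $\mathcal K_U$ to $\tilde v$ proves the claim.

**Step 3.** *For $y\ne1$, the spaces $A_y$ and $B_y$ do not depend on $T^1$.*

Define $\phi:A_1\to\mathcal K_1/A_1$ by $v\mapsto\tilde v$ on a $D_1$-basis of columns, with $\tilde v$ as in Step 2. For $y\neq1$, the derivation $\partial$ acts on $\mathcal K_y$ and $\mathcal C_y$. It induces $\Omega$-linear maps
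$$\phi:A_y\to\mathcal K_y/A_y,\qquad\phi:B_y\to\mathcal C_y/B_y .$$

We check that $\phi$ commutes with $\mathcal P$. It is enough to consider $\mathbf S$ with entries in $K$.

- For $\lambda_1$, this is Step 2.
- The maps $\lambda_y$ with $y\ne1$, and the blocks of $\mu(\mathbf S)$ that avoid the index $1$, commute with $\partial$.
- Consider the block from $y$ to $1$, and let $a\in A_y$. Then $Y(\mathbf S)a\in P\otimes E_1$, and $\psi^P_SY(\mathbf S)a$ is the class of $Y(\mathbf S)\partial a$.
- Consider the block from $1$ to $y$, and let $v$ be a basis column of $A_1$. Then $\partial v\equiv\tilde v$ modulo $U\otimes E_1$, and this block of $Y(\mathbf S)$ sends $U\otimes E_1$ into $B_y$.

By Lemma 2.1, $\phi=0$. Since $i$ and $S\in D_1$ were arbitrary, the claim follows.

**Conclusion.** By symmetry, each pair $(A_x,B_x)$ is defined over $K(T^x)$, and all these pairs are copies of one another. Let $V'\subset V$ be the smallest $K$-subspace with $A_1\subset V'\otimes E_1$. It is also the smallest one for $A_2$.

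The space of $u\in V$ such that $Y_iu\otimes E_1$ maps into $B_1$ for all $i$ is defined over $K(T^1)$. It contains $\operatorname{supp}A_2$, which is defined over $K(T^2)$. Comparing coefficients of monomials in $T^2$, we see that it contains $V'$. Lemma 5.1 now gives $\dim A_1\le\dim B_1$, a contradiction. ∎

## 7. One substitution suffices

**Proposition 7.1.** $\det\mathcal P\not\equiv0$.

*Proof.* **Step 1: degeneration to a family over $K$.** We remove the variables $t$ one at a time. Suppose the current field is $\Omega'(t)$, and put $\mathcal O=\Omega'[t]_{(t)}$. The group $\mathsf G$ preserves $\mathcal O$.

Choose $\mathsf G$-stable $\mathcal O$-lattices in the source and target such that the family maps the first into the second. Fix an invertible blow-up of the family, using matrices over $K$. With respect to bases of the lattices, the valuation of its determinant is a nonnegative integer. Choose the lattices so that this integer is minimal.

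The reduction modulo $t$ is then full. Otherwise the subpair of Lemma 2.1 would be $\mathsf G$-stable with positive surplus, and its preimages would be lattices giving a smaller valuation. The reduction is equivariant and has the same decomposition into types. It satisfies (Small), because ranks can only drop.

After all the variables are removed, we have a full equivariant family
$$\mathcal P'(s,\mathbf S)=s\lambda'+\mu'(\mathbf S):\mathcal K'\to\mathcal C'$$
between linear representations of $\mathsf G$ over $K$, and it satisfies (Small). If $\det\mathcal P\equiv0$, then $\det\mathcal P'\equiv0$. So it suffices to treat $\mathcal P'$.

**Step 2: the shape of $\mu'$.** The irreducible $K$-representations of type $x$ are the $E_x\otimes\chi$, with $\chi$ a character of $\mathsf G$. Decompose $\mathcal K'$ and $\mathcal C'$ into irreducibles, compatibly with the common kernel and the joint image of $\mu'$. By (Small) and (5.1), the number of nonzero blocks of $\mu'$ is at most
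$$r(r-1)\rho^2\le6\rho^2<p .$$

By equivariance under the center, a block from type $y$ to type $x$ depends only on the components $S_i^{xy}\in\operatorname{Hom}(E_y,E_x)$ of $\mathbf S$. For $x\ne y$, the operators $S\mapsto\sigma_gS\sigma_h$ form a basis of $\operatorname{End}(\operatorname{Hom}(E_y,E_x))$. They are $\mathsf G$-eigenvectors with distinct characters. So each nonzero block has the form
$$\sigma_g\Bigl(\sum_ic_iS_i^{xy}\Bigr)\sigma_h,\qquad c_i\in K,$$
for a single pair $(g,h)$.

Now restrict to the diagonal subgroup $\mathsf H\subset\mathsf G$, identify every $E_x$ with $E$, and list the matrices $S_i^{xy}$ as $S_\nu$. For each nonzero block, $\sigma_h$ is an equivariant map from its source to $\chi'\otimes E$, for a suitable character $\chi'$. Then $\sigma_g$ is an equivariant map from $\chi'\otimes E$ to its target. Let $J$ be the direct sum of these characters. We obtain equivariant $K$-linear maps $b:\mathcal K'\to J\otimes E$ and $a_\nu:J\otimes E\to\mathcal C'$ with
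$$\mu'(\mathbf S)=\sum_\nu a_\nu(1\otimes S_\nu)\,b,\qquad\dim J<p .$$

**Step 3: invertibility.** Use the setup of §3.1 afresh, with a single generic tuple $T=(T_\nu)$. Put $L=\mathcal P'(1,T)$, and suppose that $H=\ker L\ne0$. For $v\in H$ we have
$$L\,\partial_{\nu,S}v=-a_\nu(1\otimes S)\,bv.\tag{7.1}$$

Let $U=\operatorname{supp}(bH)\subset J$. Let $z$ be an invariant linear form on $J$ that kills $U$, and let $v$ be a column of $H$. For $S\in D$, differentiating $zbv=0$ gives
$$(\partial_{\nu,S}z)\,bv=z\,b\,L^-a_\nu(1\otimes S)\,bv .$$
Expand $bv$ in an invariant basis of $U$. The left side has rank at most $\dim U<p$, and the right side has length at most $\dim U<p$. By Lemma 2.2 both vanish. So $U^\perp$ is stable under all the derivations, and $U$ is defined over $K$.

Let $A\subset\mathcal K'$ be the smallest subspace that is defined over $K$ and contains $H$. Then $bA\subset U\otimes E$, and $A$ contains all derivatives of elements of $H$. By (7.1), $a_\nu(U\otimes E)\subset LA$ for all $\nu$. Hence $\mu'(\mathbf S)A\subset LA$ for all $\mathbf S$, and therefore also $\lambda'A\subset LA$.

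Thus $(A,LA)$ is a subpair of surplus $\dim H>0$. This contradicts the fullness of $\mathcal P'$. ∎

## 8. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** We may assume that $K$ is algebraically closed. Lemma 5.2 and Proposition 7.1, with $r=2$ and $r=3$, give the sizes $2p$ and $3p$.

For the last assertion, note that the sizes of invertible blow-ups are closed under addition. By Bertrand's postulate, there is a prime $p_0$ with
$$\tfrac52n^{4/5}\le p_0\le5n^{4/5}.$$
Let $k\ge Cn^{4/5}$. Choose $a\in\{0,2,3,5\}$ such that $k=ap_0+2k'$ with $k'$ odd. Every sufficiently large odd integer $k'$ is a sum of three primes, each at least $k'/4$ [MMS]. If $C$ is large enough, this applies to our $k'$, and the three primes exceed $\frac52n^{4/5}$. So $k$ is a sum of sizes already obtained. ∎

**Proof of Corollary C.** Take $k=2p_0\le10n^{4/5}$. Then $\delta(n)\le k$, and the invariants of the single degree $kn$ define the null cone.

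The bound on generators now follows as in [DM, §3]. By Noether normalization, $R(n,m)$ has a homogeneous system of parameters consisting of at most $mn^2$ invariants of degree $kn$. Popov's bound [DM, Proposition 3.2] states that, for a connected semisimple group in characteristic zero, a system of parameters of degrees $d_i$ gives generation in degree at most $\max\{\sum(d_i-1),\max d_i\}$. Hence $\beta(n,m)\le mn^3k$. By Weyl's polarization theorem, $\beta(n,m)\le\beta(n,n^2)$ for all $m$. ∎
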